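\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Prob}[Thm]{Problem}
\newtheorem{Note}[Thm]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CW}{\mathcal{W}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\begin{document}

\title{An elementary proof of the characterization of Moln\'ar's weakly associative operator means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Moln\'ar mean is a symmetric Kubo-Ando mean whose representing function satisfies $f(c^2x)=cf(x)$ for some $c>1$. Grabovsky, Milton and Welters showed that these means are parametrized, in an order-preserving way, by the odd periodic functions with values in $[-1/2,1/2]$. We give a short proof of their theorem that uses no representation theorem for Herglotz functions. The parametrization acts diagonally on Fourier coefficients, and Parseval's identity shows that it is onto. Preservation of order, originally proved by locating the zeros of an elliptic function, follows from one integration by parts. We also identify the smallest Moln\'ar mean of each type as a series of parallel sums. This series by itself answers Moln\'ar's question in a few lines.
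\end{abstract}

\section{Introduction}

The following conventions are in force throughout:
\begin{itemize}
\item $H$ is a complex Hilbert space with identity operator $I$.
\item $B(H)^+$ is the cone of bounded positive semidefinite operators on $H$, and $B(H)^{++}$ consists of its invertible elements.
\item $\CC^+$ is the open upper half-plane, and $D=\{w\in\CC:|\im w|<\pi\}$.
\item $\log$, $\Arg$ and $\sqrt{\cdot}$ are the principal branches on $\CC\setminus(-\infty,0]$.
\end{itemize}

A \textit{Kubo-Ando mean} \cite{KA} is a binary operation $\sigma$ on $B(H)^+$ that is monotone in both arguments, is strongly continuous along decreasing sequences, and satisfies $C(A\sigma B)C\le(CAC)\sigma(CBC)$ and $I\sigma I=I$. It is \textit{symmetric} if $A\sigma B=B\sigma A$. Such means are studied through a class of analytic functions.

\begin{Note}
We write $f\in OM_+$ if $f$ is analytic on $\CC\setminus(-\infty,0]$, with $f\ge0$ on $(0,\infty)$ and $\im f\ge0$ on $\CC^+$.
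\end{Note}

By Loewner's theorem \cite{Lo}, these are the analytic continuations of the nonnegative operator monotone functions on $(0,\infty)$. Kubo and Ando proved that, for infinite-dimensional $H$, the formula
\[
A\sigma B=A^{1/2}f(A^{-1/2}BA^{-1/2})A^{1/2},\qquad A,B\in B(H)^{++},
\]
matches the means bijectively with the functions $f\in OM_+$ such that $f(1)=1$. Symmetry of $\sigma$ amounts to the identity $f(x)=xf(1/x)$ for its \textit{representing function} $f$. The arithmetic, harmonic and geometric means are represented by
\[
f_\nabla(x)=\frac{1+x}{2},\qquad f_!(x)=\frac{2x}{1+x},\qquad f_\#(x)=\sqrt x.
\]

Moln\'ar \cite{Mo} sought an algebraic property that singles out these three. His result, which we quote only as motivation, is the following.

\begin{Thm}[L.\ Moln\'ar]
Let $\dim H\ge2$, and let $\sigma$ be a symmetric mean represented by $f\in OM_+$. There is an increasing homeomorphism $g\ne f^{-1}$ of $(0,\infty)$ for which $A\diamond B=g(A\sigma B)$ obeys
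\[
(A\diamond I)\diamond B=A\diamond(I\diamond B),\qquad A,B\in B(H)^{++},
\]
if and only if $f=f_\nabla$, or $f=f_!$, or $f(c^2x)\equiv cf(x)$ for some positive $c\neq1$.
\end{Thm}

The last condition is the same for $c$ and $1/c$, so we always take $c>1$.

\begin{Def}[Moln\'ar class]
For $c>1$, the class $\CM_c$ consists of the $f\in OM_+$ with
\begin{equation}\label{three}
f(1)=1,\qquad f(x)=xf(1/x),\qquad f(c^2x)=cf(x)\qquad(x>0).
\end{equation}
The means represented by members of $\CM=\bigcup_{c>1}\CM_c$ are the Moln\'ar means.
\end{Def}

\begin{Prob}[L.\ Moln\'ar]
Does $\CM$ contain any function besides $f_\#$?
\end{Prob}

This was settled in \cite{GMW}.

\begin{Thm}[Grabovsky, Milton and Welters]\label{th:many}
The class $\CM$ is infinite.
\end{Thm}

The main result of \cite{GMW} is much more precise. It lists all members of $\CM_c$, by an integral and by a Fourier series \cite[Theorems 16 and 17]{GMW}, and shows that this parametrization preserves order \cite[Theorem 19]{GMW}. Our purpose is to prove these statements in full by simpler means.

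The proof in \cite{GMW} starts from the exponential representation of Herglotz functions \cite{AD,KN}. It converts each symmetry in \eqref{three} into an identity between Cauchy integrals, and solves these identities by Stieltjes inversion. For the order, it periodizes the kernel and finds all zeros of the resulting elliptic function. The closest earlier work is Hansen's exponential representation of all symmetric functions in $OM_+$ \cite{Ha}, whose order structure was studied in \cite{ACH}. Quoting Hansen's theorem with its uniqueness assertion would shorten the first part of the argument, but that theorem is itself derived from the exponential representation, by way of a moment argument.

Here periodicity is used at the outset, and it makes a representation theorem unnecessary: a periodic analytic function already has a Laurent series, from whose coefficients the parameter can be read off. Beyond elementary complex analysis and integration, we need only the $L^2$ theory of Fourier series and Lebesgue's differentiation theorem. The theorems of Loewner and of Kubo and Ando serve, as in \cite{GMW}, to state the problem in terms of $OM_+$.

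Several ingredients are borrowed. The passage to a strip appears in \cite{Ha,GMW}. The functions $1-\cos\xi w$, and their normalization by boundary values, appear in \cite{GMW}, where they are treated after the characterization has been proved. Lemma~\ref{lem:kernel} concerns the classical Poisson kernel of a strip \cite{Wi} and follows the usual proof of Fatou's theorem. Parseval's identity is used as in the usual construction of boundary values in $H^2$, and the convexity argument in Section~\ref{sec:concl} is in the spirit of Carleman's method \cite{Ca}. Fourier series for Bernstein functions with a discrete scaling law occur in \cite{KL}.

Section~\ref{sec:strip} moves the problem to the strip $D$. Section~\ref{sec:main} proves the characterization, Theorem~\ref{th:main}. Section~\ref{sec:concl} treats examples, the order structure and the geometric mean.

\section{Reduction of the Moln\'ar class of means to a strip}\label{sec:strip}

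We use the following class from \cite{GMW}.

\begin{Def}[The class $\CW_p$]
For $p>0$, the class $\CW_p$ consists of the even, $p$-periodic analytic functions $S$ on $D$ such that $S(0)=0$ and
\begin{equation}\label{bound}
|\im S(t+i\mu)|\le\mu/2,\qquad t\in\R,\quad 0\le\mu<\pi.
\end{equation}
\end{Def}

In particular, $S$ is real on $\R$.

\begin{Pro}\label{pro:strip}
Let $c>1$ and $p=2\log c$. The formulas
\begin{equation}\label{dict}
S(w)=\log f(e^w)-\frac w2,\qquad f(z)=\sqrt z\,e^{S(\log z)}
\end{equation}
define mutually inverse bijections between $\CM_c$ and $\CW_p$.
\end{Pro}

\begin{proof}
For positive $f$ on $(0,\infty)$ and real $S$ on $\R$, the two formulas are inverse to each other, and \eqref{three} says exactly that $S$ vanishes at $0$, is even, and has period $p$. These identities persist under analytic continuation. It remains to check analyticity and the inequalities.

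Let $f\in\CM_c$. On $(0,\infty)$ it is nondecreasing, with $f(c^{2n})=c^n$ for $n\in\Z$, so it is positive and nonconstant. By the open mapping theorem $f(\CC^+)\subseteq\CC^+$, and by reflection $f$ also preserves the lower half-plane. Thus $S$ is analytic on $D$, and for $0\le\mu<\pi$,
\[
\im S(t+i\mu)=\Arg f(e^{t+i\mu})-\mu/2\ge-\mu/2.
\]
The left side is odd in $t$, because $S(-\overline w)=S(\overline w)=\overline{S(w)}$. This gives \eqref{bound}.

Conversely, let $S\in\CW_p$ and $z\in\CC^+$. By \eqref{bound}, the imaginary part of $\frac12\log z+S(\log z)$ lies in $[0,\Arg z]$. Hence $\im f(z)\ge0$, and $f\in OM_+$.
\end{proof}

\section{Explicit description of $\CW_p$}\label{sec:main}

For real $\Psi\in L^\infty(\R)$ and $w\in D$, put
\begin{equation}\label{Sint}
S_\Psi(w)=\frac12\int_\R\frac{\sinh\frac w2\;\Psi(\lambda)\,d\lambda}{\cosh\frac\lambda2\,\cosh\frac{w-\lambda}2}
=\frac12\int_\R\Big(\tanh\frac{w-\lambda}2+\tanh\frac\lambda2\Big)\Psi(\lambda)\,d\lambda.
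\end{equation}
The kernel is $O(e^{-|\lambda|})$, locally uniformly in $w\in D$. So $S_\Psi$ is analytic on $D$, real on $\R$, and
\begin{equation}\label{conv}
S_\Psi(0)=0,\qquad S_\Psi'=k*\Psi\ \text{ on }\R,\qquad\text{where } k(s)=\frac1{4\cosh^2(s/2)}.
\end{equation}
The function $k$ is even and has integral $1$.

\begin{Lem}\label{lem:kernel}
For $t\in\R$ and $0<\mu<\pi$ we have $|\im S_\Psi(t+i\mu)|\le\mu\|\Psi\|_\infty$. Moreover,
\begin{equation}\label{inv}
\Psi(t)=\frac1\pi\lim_{\mu\to\pi^-}\im S_\Psi(t+i\mu)\qquad\text{for a.e.\ }t\in\R.
\end{equation}
\end{Lem}

\begin{proof}
Let $\langle\Psi\rangle_{t,h}$ be the average of $\Psi$ over $[t-h,t+h]$. Since
\[
\im\tanh\frac{s+i\mu}2=\frac{\sin\mu}{\cosh s+\cos\mu}=\int_{|s|}^\infty\frac{\sin\mu\,\sinh h}{(\cosh h+\cos\mu)^2}\,dh,
\]
Fubini's theorem gives
\[
\im S_\Psi(t+i\mu)=\int_0^\infty\langle\Psi\rangle_{t,h}\,\rho_\mu(h)\,dh,\qquad
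\rho_\mu(h)=\frac{h\sinh h\,\sin\mu}{(\cosh h+\cos\mu)^2}\ge0.
\]
For $\Psi\equiv1$ we have $S_\Psi(w)=w$ by \eqref{conv}, so $\rho_\mu$ has total mass $\mu$. This proves the inequality. For fixed $\delta>0$, the mass of $\rho_\mu$ on $[\delta,\infty)$ is $O(\sin\mu)$, since the denominator is at least $(\cosh h-1)^2$. Therefore \eqref{inv} holds at each $t$ where $\langle\Psi\rangle_{t,h}\to\Psi(t)$ as $h\to0$. By Lebesgue's theorem this is almost every $t$.
\end{proof}

Let $\CB_p$ be the set of real, odd, $p$-periodic $\Psi\in L^\infty(\R)$ with $\|\Psi\|_\infty\le1/2$, and put $a=2\pi/p$. Together with Proposition~\ref{pro:strip}, the next theorem describes all Moln\'ar means.

\begin{Thm}[Grabovsky, Milton and Welters]\label{th:main}
The map $\Psi\mapsto S_\Psi$ is a bijection of $\CB_p$ onto $\CW_p$, with inverse given by \eqref{inv}. If $\Psi\in\CB_p$ has the Fourier series $\sum_{n\ge1}\beta_n\sin(an\lambda)$, then
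\begin{equation}\label{series}
S_\Psi(w)=\pi\sum_{n=1}^\infty\beta_n\frac{1-\cos(anw)}{\sinh(an\pi)},\qquad w\in D.
\end{equation}
\end{Thm}

\begin{proof}
Both directions rest on the identity
\begin{equation}\label{mode}
\im\big[1-\cos\xi(t+i\mu)\big]=\sinh(\xi\mu)\sin(\xi t),\qquad\xi>0.
\end{equation}

\textit{From $\Psi$ to $S$.} As $k$ is even, its convolution with $\sin\xi\lambda$ is a real multiple of $\sin\xi\lambda$. By \eqref{conv}, the map \eqref{Sint} thus sends $\sin\xi\lambda$ to $\gamma(1-\cos\xi w)$ for some real $\gamma$. Comparing \eqref{mode} with \eqref{inv} gives $\gamma=\pi/\sinh(\xi\pi)$. This proves \eqref{series} for finite sine sums. For fixed $w$ and $p$-periodic $\Psi$, the exponential decay of the kernel gives $|S_\Psi(w)|\le C_{w,p}\|\Psi\|_{L^2(0,p)}$, so \eqref{series} holds for all $\Psi\in\CB_p$.

By \eqref{series}, $S_\Psi$ is even and $p$-periodic. Lemma~\ref{lem:kernel} now shows that $S_\Psi\in\CW_p$ and that $S_\Psi$ determines $\Psi$.

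\textit{From $S$ to $\Psi$.} Let $S\in\CW_p$. By periodicity, $S$ is an analytic function of $\zeta=e^{iaw}$ on the annulus $e^{-a\pi}<|\zeta|<e^{a\pi}$. Since $S$ is even, real on $\R$ and zero at $0$, its Laurent series has the form
\[
S(w)=\sum_{n=1}^\infty\alpha_n\big(1-\cos(anw)\big),\qquad\alpha_n\in\R,
\]
with uniform convergence on each horizontal line in $D$. Set $\beta_n=\alpha_n\sinh(an\pi)/\pi$. For $0<\mu<\pi$, \eqref{mode} and \eqref{bound} give
\[
\Psi_\mu(t):=\frac1\pi\im S(t+i\mu)=\sum_{n=1}^\infty\frac{\sinh(an\mu)}{\sinh(an\pi)}\,\beta_n\sin(ant),\qquad|\Psi_\mu|\le\frac12.
\]
Each quotient in this sum increases to $1$ as $\mu\to\pi^-$. By Parseval's identity and monotone convergence, $\sum\beta_n^2\le1/2$. By Parseval's identity and dominated convergence, $\Psi_\mu$ then tends in $L^2(0,p)$ to $\Psi(t)=\sum\beta_n\sin(ant)$. Hence $|\Psi|\le1/2$ a.e., so $\Psi\in\CB_p$, and $S_\Psi=S$ by \eqref{series}.
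\end{proof}

\section{Conclusions}\label{sec:concl}

Fix $c>1$, let $p=2\log c$ and $a=2\pi/p$, and write $f_\Psi(z)=\sqrt z\,e^{S_\Psi(\log z)}$. We have shown that $\Psi\mapsto f_\Psi$ is a bijection of $\CB_p$ onto $\CM_c$, which contains Theorem~\ref{th:many}. The choices $\Psi(\lambda)=\pm\frac12\sin(an\lambda)$ recover the examples
\[
\sqrt x\,\exp\left\{\pm\frac{\pi\sin^2(\frac12an\log x)}{\sinh(an\pi)}\right\}\in\CM_c,\qquad n\ge1,
\]
of \cite{GMW}. If only Theorem~\ref{th:many} is wanted, none of the preceding work is needed. It suffices to discretize the integral $\sqrt x=\frac2\pi\int_0^\infty\frac{sx}{x+s^2}\frac{ds}s$ along $s=c^n$.

\begin{proof}[Direct proof of Theorem~\ref{th:many}]
Let
\begin{equation}\label{gc}
g_c(z)=\sum_{n\in\Z}\frac{c^nz}{z+c^{2n}}.
\end{equation}
As $|n|\to\infty$ the terms are $O(c^{-|n|})$, locally uniformly in $z\ne0$. So $g_c$ is meromorphic on $\CC\setminus\{0\}$, with poles exactly at the points $-c^{2n}$. Every term lies in $OM_+$. The substitutions $n\mapsto n+1$ and $n\mapsto-n$ give $g_c(c^2z)=cg_c(z)$ and $zg_c(1/z)=g_c(z)$. Thus $g_c/g_c(1)\in\CM_c$, and different values of $c>1$ give different sets of poles.
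\end{proof}

We turn to the order. Its proof is a maximum principle on a rectangle, in an integrated form that allows discontinuous boundary values.

\begin{Thm}[Preservation of order]\label{th:order}
Let $\Psi_1,\Psi_2\in\CB_p$, with $\Psi_1\le\Psi_2$ a.e.\ on $(0,p/2)$. Then $f_{\Psi_2}/f_{\Psi_1}$ is nondecreasing on $[1,c]$, and $f_{\Psi_1}\le f_{\Psi_2}$ on $(0,\infty)$.
\end{Thm}

\begin{proof}
Put $S=S_{\Psi_2}-S_{\Psi_1}$. The function $v(t,\mu)=\im S(t+i\mu)$ is bounded and harmonic on $D$. By \eqref{series} and \eqref{mode}, it vanishes for $t=0$, for $t=p/2$ and for $\mu=0$. Take the convex $C^2$ function $\varphi(s)=\max(-s,0)^3$, and let
\[
M(\mu)=\int_0^{p/2}\varphi(v(t,\mu))\,dt\ge0,\qquad0\le\mu<\pi.
\]
We use $v_{\mu\mu}=-v_{tt}$ and integrate by parts in $t$. There are no boundary terms, since $\varphi'(0)=0$, and so
\[
M''(\mu)=\int_0^{p/2}\varphi''(v)\,(v_\mu^2+v_t^2)\,dt\ge0.
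\]
Also $M(0)=0$, and $M(\mu)\to0$ as $\mu\to\pi^-$ by \eqref{inv} and bounded convergence. A nonnegative convex function with these end values is zero. Hence $v\ge0$ on $[0,p/2]\times[0,\pi)$, and the Cauchy-Riemann equations give $S'(t)=v_\mu(t,0)\ge0$ on $[0,p/2]$. As $S$ is even and $p$-periodic with $S(0)=0$, it is nonnegative on $\R$. Both claims follow from $f_{\Psi_2}(x)/f_{\Psi_1}(x)=e^{S(\log x)}$.
\end{proof}

Next we find the extremal means. Formulas \eqref{jacobi} and \eqref{envelope} are from \cite[Theorem 19]{GMW}; we have not seen the expression of $f_{\min}$ through $g_c$ elsewhere. We write $\sn,\cn,\dn$ for the Jacobi functions with parameter $m$, and $K=K(m)$, $K'=K(1-m)$ for the complete elliptic integrals of the first kind.

\begin{Thm}[Extremal Moln\'ar means]\label{th:ext}
In the pointwise order, $\CM_c$ has the least and greatest elements
\begin{equation}\label{minmax}
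f_{\min}(x)=\frac{g_c(x)}{g_c(1)},\qquad f_{\max}(x)=\frac{x}{f_{\min}(x)}.
\end{equation}
If $m\in(0,1)$ is determined by $4\pi K/K'=p$, then
\begin{equation}\label{jacobi}
f_{\min}(x)=\sqrt x\;\frac{\dn u+\sqrt m\,\cn u}{1+\sqrt m},\qquad u=\frac{K'\log x}{\pi}.
\end{equation}
Furthermore, for every $x>0$,
\begin{equation}\label{envelope}
\inf_{f\in\CM}f(x)=f_!(x),\qquad\sup_{f\in\CM}f(x)=f_\nabla(x).
\end{equation}
\end{Thm}

\begin{proof}
Let $Q\in\CB_p$ be the square wave equal to $1/2$ on $(0,p/2)$. By Theorem~\ref{th:order}, the least and greatest elements are $f_{-Q}$ and $f_Q$, whose product is $x$. The two functional equations of $g_c$ give $g_c(-c)=cg_c(-1/c)=-g_c(-c)$, so $g_c(-c)=0$. Every term of \eqref{gc} is strictly increasing on $(-c^2,-1)$, so $g_c>0$ on $(-c,-1)$. For $0<t<p/2$ it follows that
\[
\Arg g_c(e^{t+i\mu})-\mu/2\to-\pi/2\qquad\text{as }\mu\to\pi^-.
\]
By \eqref{dict} and \eqref{inv}, the parameter of $g_c/g_c(1)$ is $-Q$. This proves \eqref{minmax}.

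For \eqref{jacobi} we use Jacobi's expansion \cite[(22.11.1)]{NIST},
\[
\sn u=\frac{\pi}{\sqrt m\,K}\sum_{n=1,3,5,\dots}\frac{\sin(n\pi u/2K)}{\sinh(n\pi K'/2K)},\qquad u\in\R.
\]
The sine coefficients of $Q$ are $2/(\pi n)$ for odd $n$ and $0$ for even $n$. Since $a=K'/(2K)$, differentiating \eqref{series} yields
\[
S_Q'(t)=2a\sum_{n=1,3,5,\dots}\frac{\sin(ant)}{\sinh(an\pi)}=\frac{\sqrt m\,K'}{\pi}\sn u,\qquad u=\frac{K't}\pi.
\]
As a function of $u$, therefore, $e^{-S_Q}$ solves $y'=-\sqrt m\,(\sn u)\,y$ with $y(0)=1$. So does $(\dn u+\sqrt m\cn u)/(1+\sqrt m)$, because $\dn'=-m\sn\cn$ and $\cn'=-\sn\dn$. The two functions coincide, which is \eqref{jacobi}.

Lastly, for $\Psi\in\CB_p$ and $t\ge0$, \eqref{conv} gives
\[
S_\Psi'(t)=\int_0^\infty[k(\lambda-t)-k(\lambda+t)]\,\Psi(\lambda)\,d\lambda.
\]
The bracket is nonnegative and has integral $\tanh(t/2)$. Hence $|S_\Psi(t)|\le\log\cosh(t/2)$ on $\R$, that is, $f_!\le f_\Psi\le f_\nabla$. For $x>0$, the terms of $g_c(x)$ with $n\ne0$ add up to at most $(1+x)/(c-1)$. So $f_{\min}\to f_!$ and $f_{\max}\to f_\nabla$ as $c\to\infty$, and \eqref{envelope} follows.
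\end{proof}

In terms of the parallel sum $A:B=(A^{-1}+B^{-1})^{-1}$, the smallest Moln\'ar mean of type $c$ is thus
\[
A\,\sigma_{\min}B=\frac1{g_c(1)}\sum_{n\in\Z}(c^nA):(c^{-n}B),\qquad A,B\in B(H)^{++}.
\]

The last result of \cite{GMW} needs only the change of variables \eqref{dict}.

\begin{Thm}[The geometric mean]
If $c_1,c_2>1$ and $\log c_1/\log c_2$ is irrational, then $\CM_{c_1}\cap\CM_{c_2}=\{f_\#\}$.
\end{Thm}

\begin{proof}
Clearly $f_\#$ lies in both classes. If $f$ does, the periods of the continuous function $S|_\R$ include the dense group $2\Z\log c_1+2\Z\log c_2$. Hence $S\equiv S(0)=0$.
\end{proof}

\end{document}
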